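\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Comment}[theorem]{Comment}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\qed}{\hfill$\diamond$}

\begin{document}

\title{A short proof of the functional CLT for martingale-like
nonstationary arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of
Merlev\`ede, Peligrad and Utev for triangular arrays under a nonstationary
Maxwell--Woodroofe condition. The partial sums $S_k$ are approximated by
the single martingale $\E(S_n|\mathcal F_k)$. One telescoping identity
controls both the error and the increments of this martingale, so that no
maximal inequality for dependent variables is needed. The only results
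quoted are Doob's inequality and the functional CLT for martingales.
\end{abstract}

\section{Introduction}

Since Gordin (1969), limit theorems for dependent variables have often been
obtained by comparing the partial sums with a martingale. For stationary
sequences, Maxwell and Woodroofe (2000) proved in this way a CLT under the
condition $\sum_k k^{-3/2}\|\E(S_k|\mathcal F_0)\|_2<\infty$, and Peligrad
and Utev (2005) obtained its functional form by means of a new maximal
inequality. Without stationarity, invariance principles under projective
conditions go back to McLeish (1975, 1977). Merlev\`ede, Peligrad and Utev
(2019) found a version of the Maxwell--Woodroofe condition for triangular
arrays and proved the corresponding functional CLT. They applied it, among
other things, to $\rho$-mixing arrays and to quenched limit theorems.

Their proof, the only one we know of, uses a family of martingales indexed
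by an averaging length $m$, as in Wu and Woodroofe (2004), Zhao and
Woodroofe (2008) and Gordin and Peligrad (2011). The error of approximation
contains a new sum of dependent variables. This sum is bounded by a
nonstationary form of the Peligrad--Utev inequality, which has its own
proof by dyadic induction; see Peligrad, Utev and Wu (2007), Wu and Zhao
(2008) and Cuny, Dedecker and Merlev\`ede (2017). A diagonal argument then
selects $m=m_n$, and an $\mathbb L^1$ inequality of Burkholder--Davis--Gundy
type is used to identify the quadratic variation.

We work instead with the martingale $\E(S_n|\mathcal F_k)$, which has no
parameter to be selected. The error is now the conditional expectation of
the future sum $S_n-S_k$. We cut the future of $k$ into dyadic intervals
whose lengths are comparable to their distances from $k$, as in a Whitney
decomposition. Each length occurs at most twice. There is therefore no
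cancellation between blocks to exploit, and the triangle inequality
suffices. The resulting identity, (\ref{key}) below, bounds the error
through Doob's inequality and the martingale increments through Bessel's
inequality. The Peligrad--Utev inequality, the diagonal argument and the
Burkholder--Davis--Gundy inequality are not needed.

The martingale $\E(S_n|\mathcal F_k)$ was used for nonhomogeneous Markov
chains by Sethuraman and Varadhan (2005) and by Peligrad (2012), who also
derived from it CLT criteria for general arrays. Combining Minkowski's
inequality with the orthogonality of projections is familiar from McLeish
(1975). The bounds of Section \ref{coef} and the algebraic identity
(\ref{square}) are taken, in a condensed form, from Merlev\`ede, Peligrad
and Utev \cite{MPU}, and are proved again here. Our contribution is Lemma
\ref{dyadic} and the resulting proof. It also shows that the projective
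conditions make $\E(S_n|\mathcal F_k)$ a uniform approximation of $S_k$.

The statements are recalled in Sections \ref{seq} and \ref{arr}, first for
sequences and then for arrays. Section \ref{proofs} contains the proofs.

\section{The result under the normalization $\sqrt n$}\label{seq}

Throughout, $W$ is a standard Brownian motion, $[x]$ is the integer part of
$x$, and $\Rightarrow$ stands for convergence in distribution in $D([0,1])$
with the uniform topology.

Consider centered, square integrable real variables $(X_k)_{k\ge1}$ adapted
to a filtration $(\mathcal F_k)_{k\ge0}$. Write
$\E_k=\E(\cdot|\mathcal F_k)$, $S_k=X_1+\dots+X_k$, $S_0=0$ and
\[
\delta(u)=\sup_{k\ge0}\|\E_k(S_{k+u}-S_k)\|_2,\qquad
\theta_k^m=\frac1m\sum_{u=1}^{m-1}\E_k(S_{k+u}-S_k).
\]
The following is Theorem 2.1 of \cite{MPU}.

\begin{theorem}\label{thseq}
Suppose that $\sup_n n^{-1}\sum_{k=1}^n\E X_k^2\le C<\infty$ and
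$\sum_{r\ge0}2^{-r/2}\delta(2^r)<\infty$. Suppose also that, for some
$c\ge0$, all $\varepsilon>0$ and all $t\in[0,1]$,
\begin{gather*}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n
\E\{X_k^2I(|X_k|>\varepsilon\sqrt n)\}=0,\\
\lim_{m\to\infty}\limsup_{n\to\infty}
\p\Big(\Big|\frac1n\sum_{k=1}^{[nt]}(X_k^2+2X_k\theta_k^m)-c^2t\Big|
>\varepsilon\Big)=0.
\end{gather*}
Then $\{n^{-1/2}S_{[nt]},\,t\in[0,1]\}\Rightarrow cW$.
\end{theorem}

\section{The result for triangular arrays}\label{arr}

For each $n$, consider centered, square integrable real variables
$(X_{k,n})_{1\le k\le n}$ adapted to a filtration
$(\mathcal F_{k,n})_{k\ge0}$. As in \cite{MPU}, put $X_{k,n}=0$ for $k>n$.
Define $\E_{k,n}$, $S_{k,n}$ and $\theta^m_{k,n}$ from the $n$th row as in
Section \ref{seq}. The Lindeberg condition reads
\begin{equation}\label{L}
\sup_n\sum_{k=1}^n\E X_{k,n}^2\le C<\infty,\qquad
\lim_{n\to\infty}\sum_{k=1}^n\E\{X_{k,n}^2I(|X_{k,n}|>\varepsilon)\}=0
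\quad\text{for all }\varepsilon>0.
\end{equation}
Dependence is measured by
\[
A^2(u)=\sup_n\sum_{k=0}^{n-1}\|\E_{k,n}(S_{k+u,n}-S_{k,n})\|_2^2,\qquad
B^2(\ell,m)=\sup_n\sum_{i=0}^{[n/\ell]}\|\bar S_{i,n}(\ell,m)\|_2^2,
\]
where
\[
\bar S_{i,n}(\ell,m)=\frac1m\sum_{u=0}^{m-1}
\E_{(i-1)\ell+1,n}(S_{(i+1)\ell+u,n}-S_{i\ell+u,n}).
\]
We take $\mathcal F_{k,n}$ trivial for $k<0$; any other convention can only
increase $B$. Here is the main result of \cite{MPU}, Theorem 3.1 there.

\begin{theorem}\label{main}
Suppose that (\ref{L}) holds and that
\begin{equation}\label{MW}
\lim_{j\to\infty}2^{-j/2}A(2^j)=0,\qquad
\liminf_{j\to\infty}\sum_{r\ge j}B(2^r,2^j)=0.
\end{equation}
Let $v_n:[0,1]\to\{0,\dots,n\}$ be non-decreasing and right-continuous, and
suppose that, for some $c\ge0$, all $\varepsilon>0$ and all $t\in(0,1]$,
\begin{equation}\label{Q}
\lim_{m\to\infty}\limsup_{n\to\infty}
\p\Big(\Big|\sum_{k=1}^{v_n(t)}(X_{k,n}^2+2X_{k,n}\theta_{k,n}^m)-c^2t\Big|
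>\varepsilon\Big)=0.
\end{equation}
Then $\{S_{v_n(t),n},\,t\in[0,1]\}\Rightarrow cW$.
\end{theorem}

\begin{Comment}\rm
The proof shows that (\ref{L}) and (\ref{MW}) alone imply
\begin{equation}\label{approx}
\lim_{n\to\infty}
\Big\|\max_{0\le k\le n}|\E_{k,n}(S_{n,n})-S_{k,n}|\Big\|_2=0.
\end{equation}
It also applies unchanged if $c^2t$ in (\ref{Q}) is replaced by
$\int_0^t\sigma^2(u)\,du$, with $\sigma\ge0$ square integrable. The limit
is then $\int_0^t\sigma\,dW$.
\end{Comment}

\section{Proofs}\label{proofs}

\subsection{Preparatory material}

We use Doob's inequality $\|\max_k|\E_kZ|\|_2\le2\|Z\|_2$ and the classical
functional CLT for martingales; see Theorem 3.2 in Helland (1982), and also
G\"anssler and H\"ausler (1979).

\begin{theorem}\label{mart}
Let $(d_{k,n})_{1\le k\le n}$ be an array of martingale differences, let
$v_n:[0,1]\to\{0,\dots,n\}$ be non-decreasing and right-continuous, and let
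$\sigma\ge0$ be square integrable on $[0,1]$. Suppose that
$\|\max_k|d_{k,n}|\|_2\to0$ and that
$\sum_{k\le v_n(t)}d_{k,n}^2\to\int_0^t\sigma^2(u)\,du$ in probability for
each $t\in[0,1]$. Then
$\{\sum_{k\le v_n(t)}d_{k,n}\}\Rightarrow\{\int_0^t\sigma\,dW\}$.
\end{theorem}

The customary normalization $v_n(0)=0$ is not needed: extend $v_n$ and
$\sigma$ by zero to $[-1,0)$ and apply the theorem on $[-1,1]$. Since the
limit is continuous and the possible jump times are deterministic, the
Skorohod and uniform topologies give the same statement.

\subsubsection{Notation}

We drop the row index $n$ and the superscript of $\theta_k^m$. Put
$\PP_k=\E_k-\E_{k-1}$. For a finite sequence $U=(U_k)$ of random variables
and for a random variable $Z$, let
\[
\nn{U}=\Big(\sum_k\|U_k\|_2^2\Big)^{1/2},\qquad \|Z\|_0=\E(1\wedge|Z|).
\]
Both satisfy the triangle inequality, and the second metrizes convergence
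in probability. Given $m\ge1$, introduce the moving average
\[
T_k=\frac1m\sum_{u=0}^{m-1}S_{k+u}.
\]
Then $T_k=S_n$ for $k\ge n$, and
\begin{equation}\label{T}
\theta_k=\E_k(T_k-S_k),\qquad
\bar S_i(\ell,m)=\E_{(i-1)\ell+1}(T_{(i+1)\ell}-T_{i\ell}).
\end{equation}
In particular $\bar S_i(\ell,m)=0$ for $i>[n/\ell]$.

\subsubsection{Two bounds on the coefficients}\label{coef}

Set
\[
A^*(m)=\max_{u\le m}A(u),\qquad \alpha(m)=\frac{2A^*(m)A(m)}m,\qquad
\beta(m)=\sum_{r\ge0}B(2^r,m).
\]
Condition (\ref{MW}) will be used only through its consequence
\begin{equation}\label{ab}
\liminf_{m\to\infty}\big(\alpha(m)+\beta(m)\big)=0.
\end{equation}
To check it, note that $A(1)\le\sqrt C$, and that $A(u+w)\le A(u)+A(w)$
because $\E_k=\E_k\E_{k+u}$. Binary expansion gives
$A^*(2^j)\le\sum_{r\le j}A(2^r)=O(2^{j/2})$, so $\alpha(2^j)\to0$. Next,
$T_{k+1}-T_k=(S_{k+m}-S_k)/m$. Thus $\bar S_i(\ell,m)$ is a conditional
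expectation of the sum of the $\ell$ terms $\E_k(S_{k+m}-S_k)/m$,
$i\ell\le k<(i+1)\ell$. By the Cauchy--Schwarz inequality,
$B(\ell,m)\le\sqrt\ell\,A(m)/m$. Hence
$\sum_{r<j}B(2^r,2^j)\le3\cdot2^{-j/2}A(2^j)$, and (\ref{ab}) follows.

\subsection{Proof of Theorem \ref{main}}

For $1\le k\le n$, consider the martingale differences
\[
d_k=\PP_k(S_n),\qquad D_k=\PP_k(T_k).
\]
Theorem \ref{mart} will be applied to $(d_k)$, which does not depend on
$m$. The $D_k$ serve only to connect $\sum d_k^2$ with condition (\ref{Q}).

\subsubsection{Step 1: a dyadic partition of the future}

\begin{lemma}\label{dyadic}
For all positive integers $n$ and $m$,
\[
\Big\|\max_{0\le k\le n}|\E_k(S_n-T_k)|\Big\|_2\le2\sqrt2\,\beta(m)
\qquad\text{and}\qquad \nn{d-D}\le\sqrt2\,\beta(m).
\]
\end{lemma}

\noindent\textbf{Proof.}
Fix $k\ge0$. For $r\ge0$, let $i_r=\lceil(k-1)/2^r\rceil+1$, the least
integer $i$ with $(i-1)2^r+1\ge k$. Then $i_0=k$. Since
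$2\lceil x/2\rceil-\lceil x\rceil\in\{0,1\}$, the set
$I_r(k)=\{i:\ i_r\le i<2i_{r+1}\}$ has one or two elements. Telescoping
along the points $i_r2^r$, which increase from $k$ to infinity, gives
\[
S_n-T_k=\sum_{r\ge0}\ \sum_{i\in I_r(k)}(T_{(i+1)2^r}-T_{i2^r}),
\]
with finitely many nonzero terms. Every $i\in I_r(k)$ satisfies
$(i-1)2^r+1\ge k$. So, by (\ref{T}) and the tower property,
\begin{equation}\label{key}
\E_k(S_n-T_k)=\sum_{r\ge0}\ \sum_{i\in I_r(k)}\E_k\bar S_i(2^r,m).
\end{equation}

The absolute value of the right-hand side is at most $\E_k\Gamma$, where
\[
\Gamma=\sum_{r\ge0}\Big(2\sum_{i\ge0}\bar S_i(2^r,m)^2\Big)^{1/2}
\]
does not depend on $k$ and satisfies $\|\Gamma\|_2\le\sqrt2\,\beta(m)$.
Doob's inequality gives the first bound.

For the second, apply $\PP_k=\PP_k\E_k$ to (\ref{key}) to get
$d_k-D_k=\sum_r\sum_{i\in I_r(k)}\PP_k\bar S_i(2^r,m)$. By the triangle
inequality in $r$ and Bessel's inequality
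$\sum_k\|\PP_kZ\|_2^2\le\|Z\|_2^2$,
\[
\nn{d-D}\le\sum_{r\ge0}
\Big(2\sum_{i\ge0}\sum_{k=1}^n\|\PP_k\bar S_i(2^r,m)\|_2^2\Big)^{1/2}
\le\sqrt2\,\beta(m),
\]
as claimed. \qed

\subsubsection{Step 2: the sums of squares for fixed $m$}

In this step $m$ is fixed and $n\to\infty$. For $0\le k\le n$, put
\[
\psi_k=\E_k(T_{k+1}-S_k)=\frac1m\sum_{u=1}^m\E_k(S_{k+u}-S_k),
\]
so that $D_k=\PP_k(X_k+\theta_k)=X_k+\theta_k-\psi_{k-1}$. The definition
of $A$ gives
\begin{equation}\label{norms}
\nn\theta\vee\nn\psi\le A^*(m),\qquad
\nn{\psi-\theta}\le\frac{A(m)}m,\qquad \nn D\le\sqrt C+A^*(m).
\end{equation}
Let $X^*=\max_k|X_k|$. Since
$(X^*)^2\le\varepsilon^2+\sum_kX_k^2I(|X_k|>\varepsilon)$, condition
(\ref{L}) implies $\|X^*\|_2\to0$. Both $|\theta_k|$ and $|\psi_k|$ are at
most $m\E_kX^*$, so Doob's inequality yields
\begin{equation}\label{small}
\Big\|\max_{0\le k\le n}(|\theta_k|\vee|\psi_k|)\Big\|_2
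\le2m\|X^*\|_2\to0.
\end{equation}

\begin{lemma}\label{squares}
For every $m\ge1$ and $t\in[0,1]$,
\[
\limsup_{n\to\infty}
\Big\|\sum_{k=1}^{v_n(t)}(X_k^2+2X_k\theta_k-D_k^2)\Big\|_0\le\alpha(m).
\]
\end{lemma}

\noindent\textbf{Proof.}
Square the equality $X_k+\theta_k=D_k+\psi_{k-1}$ and sum up to $v=v_n(t)$:
\begin{equation}\label{square}
\sum_{k=1}^v(X_k^2+2X_k\theta_k-D_k^2)
=\sum_{k=0}^{v-1}(\psi_k^2-\theta_k^2)+(\theta_0^2-\theta_v^2)
+2\sum_{k=1}^v\psi_{k-1}D_k.
\end{equation}
By (\ref{norms}), the first term on the right has $\mathbb L^1$ norm at
most $\nn{\psi-\theta}\,\nn{\psi+\theta}\le\alpha(m)$. The second tends to
$0$ in $\mathbb L^1$ by (\ref{small}). For the third, let $\eta>0$. The
variables $\psi_{k-1}I(|\psi_{k-1}|\le\eta)D_k$ are martingale differences,
hence orthogonal, and so
\[
\Big\|\sum_{k=1}^v\psi_{k-1}D_k\Big\|_0
\le\p\big(\max_k|\psi_k|>\eta\big)+\eta\,\nn D.
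\]
By (\ref{small}) and (\ref{norms}), this tends to $0$ when $n\to\infty$ and
then $\eta\to0$. \qed

\subsubsection{Step 3: conclusion}

Let $\Theta_k=\E_k(S_n)-S_k$. For every $m$ we have
$\Theta_k=\theta_k+\E_k(S_n-T_k)$, so (\ref{small}) and Lemma \ref{dyadic}
give
\[
\limsup_{n\to\infty}\Big\|\max_{0\le k\le n}|\Theta_k|\Big\|_2
\le2\sqrt2\,\beta(m).
\]
The left-hand side does not depend on $m$, so it vanishes by (\ref{ab}).
This is (\ref{approx}). As $d_k=X_k+\Theta_k-\Theta_{k-1}$, it follows that
\begin{equation}\label{last}
\Big\|\max_{1\le k\le n}|d_k|\Big\|_2\to0\qquad\text{and}\qquad
\Big\|\max_{1\le k\le n}\Big|S_k-\sum_{i=1}^kd_i\Big|\Big\|_2\to0.
\end{equation}

Lemma \ref{dyadic} and (\ref{norms}), used for one $m$ with
$\beta(m)<\infty$, show that $K=\sup_n\nn d$ is finite. For every $m$,
Lemma \ref{dyadic} then gives
\[
\E\sum_{k=1}^n|d_k^2-D_k^2|\le\nn{d-D}\,\nn{d+D}
\le2\sqrt2\,K\beta(m)+2\beta^2(m).
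\]
Together with Lemma \ref{squares}, this shows that, for $t\in(0,1]$,
\begin{multline*}
\limsup_{n\to\infty}\Big\|\sum_{k=1}^{v_n(t)}d_k^2-c^2t\Big\|_0
\le2\sqrt2\,K\beta(m)+2\beta^2(m)+\alpha(m)\\
+\limsup_{n\to\infty}
\Big\|\sum_{k=1}^{v_n(t)}(X_k^2+2X_k\theta_k^m)-c^2t\Big\|_0.
\end{multline*}
Again the left-hand side does not depend on $m$, and it vanishes by
(\ref{ab}) and (\ref{Q}). Thus $\sum_{k\le v_n(t)}d_k^2\to c^2t$ in
probability for $t\in(0,1]$, and also for $t=0$ by monotonicity in $t$. In
view of (\ref{last}), Theorem \ref{mart} applies to $(d_k)$ with
$\sigma\equiv c$, and its conclusion carries over to $S_{v_n(t)}$. \qed

\subsection{Proof of Theorem \ref{thseq}}

We apply Theorem \ref{main} with $X_{k,n}=n^{-1/2}X_k$ for $k\le n$,
$\mathcal F_{k,n}=\mathcal F_k$ and $v_n(t)=[nt]$. Condition (\ref{L})
holds by assumption.

Let $\delta^*(u)=\max_{w\le u}\delta(w)$. Like $A$, the sequence $\delta$
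is subadditive. Hence $\delta^*(2^r)\le\sum_{s\le r}\delta(2^s)$, and
$\sum_r2^{-r/2}\delta^*(2^r)<\infty$. For all $k\ge0$,
\[
\|\E_{k,n}(S_{k+u,n}-S_{k,n})\|_2\le n^{-1/2}\delta^*(u).
\]
It follows that $A(u)\le\delta^*(u)$ and
$\|\bar S_{i,n}(\ell,m)\|_2\le n^{-1/2}\delta^*(\ell)$. For $\ell\ge2$ we
have $\bar S_{0,n}(\ell,m)=0$, the variables being centered, so
$B(\ell,m)\le\ell^{-1/2}\delta^*(\ell)$. This proves (\ref{MW}).

Finally, $\sqrt n\,\theta^m_{k,n}=\theta^m_k$ for $k\le n-m+1$. For the
remaining $k\le n$, both sides have $\mathbb L^2$ norm at most
$\delta^*(m)$, while $\|X_k\|_2\le\sqrt{Cn}$. So the sum in (\ref{Q})
differs from the normalized sum in Theorem \ref{thseq} by at most
$4m\,\delta^*(m)\sqrt{C/n}$ in $\mathbb L^1$, and (\ref{Q}) holds. \qed

\begin{thebibliography}{99}

\bibitem{CDM} Cuny, C., Dedecker, J. and Merlev\`ede, F. (2017). Large and
moderate deviations for the left random walk on $GL_d(\mathbb R)$.
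\textit{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{14}, 503--527.

\bibitem{GH} G\"anssler, P. and H\"ausler, E. (1979). Remarks on the
functional central limit theorem for martingales. \textit{Z. Wahrsch. Verw.
Gebiete} \textbf{50}, 237--243.

\bibitem{Go} Gordin, M. I. (1969). The central limit theorem for stationary
processes. \textit{Soviet Math. Dokl.} \textbf{10}, 1174--1176.

\bibitem{GP} Gordin, M. and Peligrad, M. (2011). On the functional central
limit theorem via martingale approximation. \textit{Bernoulli} \textbf{17},
424--440.

\bibitem{He} Helland, I. S. (1982). Central limit theorems for martingales
with discrete or continuous time. \textit{Scand. J. Statist.} \textbf{9},
79--94.

\bibitem{MaW} Maxwell, M. and Woodroofe, M. (2000). Central limit theorems
for additive functionals of Markov chains. \textit{Ann. Probab.}
\textbf{28}, 713--724.

\bibitem{Mc75} McLeish, D. L. (1975). Invariance principles for dependent
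variables. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{32}, 165--178.

\bibitem{Mc77} McLeish, D. L. (1977). On the invariance principle for
nonstationary mixingales. \textit{Ann. Probab.} \textbf{5}, 616--621.

\bibitem{MPU} Merlev\`ede, F., Peligrad, M. and Utev, S. (2019). Functional
CLT for martingale-like nonstationary dependent structures.
\textit{Bernoulli} \textbf{25}, 3203--3233. Theorem numbers refer to the
preprint arXiv:1803.11106.

\bibitem{Pe} Peligrad, M. (2012). Central limit theorem for triangular
arrays of non-homogeneous Markov chains. \textit{Probab. Theory Related
Fields} \textbf{154}, 409--428.

\bibitem{PU} Peligrad, M. and Utev, S. (2005). A new maximal inequality and
invariance principle for stationary sequences. \textit{Ann. Probab.}
\textbf{33}, 798--815.

\bibitem{PUW} Peligrad, M., Utev, S. and Wu, W. B. (2007). A maximal
$\mathbb L_p$-inequality for stationary sequences and its applications.
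\textit{Proc. Amer. Math. Soc.} \textbf{135}, 541--550.

\bibitem{SV} Sethuraman, S. and Varadhan, S. R. S. (2005). A martingale
proof of Dobrushin's theorem for non-homogeneous Markov chains.
\textit{Electron. J. Probab.} \textbf{10}, 1221--1235.

\bibitem{WW} Wu, W. B. and Woodroofe, M. (2004). Martingale approximations
for sums of stationary processes. \textit{Ann. Probab.} \textbf{32},
1674--1690.

\bibitem{WZ} Wu, W. B. and Zhao, Z. (2008). Moderate deviations for
stationary processes. \textit{Statist. Sinica} \textbf{18}, 769--782.

\bibitem{ZW} Zhao, O. and Woodroofe, M. (2008). On martingale
approximations. \textit{Ann. Appl. Probab.} \textbf{18}, 1831--1847.

\end{thebibliography}
\end{document}
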